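\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}

\DeclareMathOperator{\Ehr}{Ehr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{A sharp lower bound for the Ehrhart coefficients of positroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal matroid $T_{k,n}$ has the fewest bases among connected matroids of rank $k$ on $n$ elements. Ferroni conjectured that it also has the smallest Ehrhart coefficients, and later showed that this fails for general matroids. We prove the conjectured bound for all connected positroids. Unless the positroid is isomorphic to $T_{k,n}$, the bound is strict in every degree from $1$ to $n-1$. This strengthens the Ehrhart positivity of positroids, proved by Li and Shao. The proof weights the faces of a polytope by cyclic words and a positive transfer kernel.
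\end{abstract}

\maketitle

\section{Introduction}
Fix integers $0<k<n$ and put $l=n-k$. The \emph{base polytope} $P_M\subset\R^n$ of a matroid $M$ of rank $k$ on $[n]$ is the convex hull of the indicator vectors of its bases. It has dimension $n-1$ exactly when $M$ is connected. We write $\Ehr(M,t)=|tP_M\cap\Z^n|$ for its \emph{Ehrhart polynomial}. For real polynomials in any number of variables, $f\succeq g$ means that $f-g$ has nonnegative coefficients.

\begin{definition}[\cite{Dinolt,Murty,FerroniMin}]
The \emph{minimal matroid} $T_{k,n}$ is the graphic matroid of a cycle of length $k+1$ in which one edge is replaced by $l$ parallel edges.
\end{definition}

Dinolt~\cite{Dinolt} and Murty~\cite{Murty} showed that a connected matroid of rank $k$ on $[n]$ has at least $kl+1$ bases, with equality only if it is isomorphic to $T_{k,n}$. Let $w_m(a)=\binom{a+m-1}{m-1}$ count the weak compositions of $a$ with $m$ parts. Sorting lattice points by their sum $a$ on the parallel edges gives
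\begin{equation}\label{eq:S}
\Ehr(T_{k,n},t)=S_{k,l}(t):=\sum_{a=0}^{t}w_k(a)\,w_l(a).
\end{equation}

Ferroni~\cite[Conjecture~1.5]{FerroniMin} conjectured that every connected $M$ satisfies
\begin{equation}\label{eq:conj}
\Ehr(M,t)\succeq\Ehr(T_{k,n},t),
\end{equation}
together with an upper bound by the uniform matroid. He then found connected matroids with negative Ehrhart coefficients~\cite{FerroniNeg}, and these violate~\eqref{eq:conj}. The inequality is known in rank two~\cite{FJS} and for sparse paving Schubert matroids~\cite{FanLi}. Panzer~\cite[Proposition~4]{Panzer} proved it for the linear coefficient of every connected matroid.

Ferroni, Jochemko, and Schr\"oter~\cite{FJS} predicted that negative coefficients never occur for \emph{positroids}. After the cases of lattice path matroids~\cite{FMPlpm} and series-parallel matroids~\cite{LiShaoSP}, Li and Shao proved this prediction.

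\begin{theorem}[\cite{LiShao}]\label{thm:lishao}
If $M$ is a positroid, then $\Ehr(M,t)\succeq0$.
\end{theorem}

The known obstruction to~\eqref{eq:conj} is therefore absent for positroids, and one may ask whether the bound itself holds for them. We show that it does.

\begin{example}\label{ex:small}
Let $M$ be the graphic matroid of a square with one diagonal, so that $k=3$ and $n=5$. Then
\begin{align*}
24\Ehr(M,t)&=24+66t+67t^2+30t^3+5t^4,\\
24\Ehr(T_{3,5},t)&=24+62t+57t^2+22t^3+3t^4.
\end{align*}
Neither base polytope contains a copy of the other under a permutation of the coordinates.
\end{example}

\subsection{Positroids and plabic trees}
A positroid is a matroid represented by a real matrix with nonnegative maximal minors. We use two other descriptions. Let $\I$ be the set of cyclic intervals of $[n]$ other than $\varnothing$ and $[n]$, and write $p_I=\sum_{i\in I}p_i$. For $c\in\R^{\I}$, let
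\[
P(c)=\{p\in\R^n: p_{[n]}=k,\ p_I\le c_I\text{ for all }I\in\I\}.
\]

\begin{theorem}[{\cite[Theorem~2.1]{LamPostnikov}}]\label{thm:alcoved}
If $M$ is a positroid and $r_I$ is the rank of $I\in\I$, then $P_M=P(r)$.
\end{theorem}

\begin{definition}[\cite{Postnikov}]
A \emph{plabic graph} is a graph embedded in a disk with boundary vertices $1,\dots,n$ in clockwise order. Each boundary vertex has degree one and is joined to an interior vertex. The interior vertices are black or white, and adjacent interior vertices have different colors. A \emph{matching} is a set of edges covering each interior vertex exactly once. Its \emph{boundary set} consists of those $i$ whose edge is either used and ends at a white vertex, or unused and ends at a black vertex.
\end{definition}

\begin{theorem}[\cite{Postnikov,PSW}]\label{thm:plabic}
If a plabic graph has a matching, then the boundary sets of its matchings are the bases of a positroid. Every positroid arises in this way.
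\end{theorem}

\begin{definition}
A \emph{plabic tree} is a plabic graph $H$ that is a tree whose leaves are the boundary vertices. Its \emph{type} $(k,l)$ is given by
\[
k=1+\sum_{v\text{ black}}(\deg v-2),\qquad l=1+\sum_{v\text{ white}}(\deg v-2),
\]
so that $k+l=n$. Let $E_H(t)$ be the number of ways to assign nonnegative integers to the edges of $H$ with sum $t$ at every interior vertex.
\end{definition}

\subsection{Cyclic words and a transfer kernel}
Our method has features in common with Jiang's work on the hypersimplex~\cite{Jiang}. There, faces are encoded by cyclic words, and the weight of a word is a product over adjacent letters. The total weight is then the trace of a product of transfer matrices, and a logarithm turns it into a positive count.

We also attach cyclic words to faces, but our letters are positive real numbers. Adjacent letters are weighted by the kernel
\begin{equation}\label{eq:kernel}
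K_{\zeta,\eta}(q)=\frac{q}{(q+\zeta)(q+\eta)},\qquad \zeta,\eta>0,
\end{equation}
and a logarithm enters through the elementary integral
\begin{equation}\label{eq:log}
\int_0^\infty\frac{d\eta}{(q_1+\eta)(q_2+\eta)}=\frac{x_1-x_2}{q_1-q_2},\qquad q_i=e^{x_i}.
\end{equation}

Several ideas are borrowed. Weighted sums of face volumes go back to McMullen's local formula~\cite{McMullen}. Lam and Postnikov~\cite{LamPostnikov} described the vertices of generic polypositroids by noncrossing trees. Ferroni, Morales, and Panova~\cite{FMPskew} controlled all coefficients of certain order polynomials through a first derivative. The role of series-parallel matroids as the smallest cells of positroid subdivisions is due to Speyer and Williams~\cite{SpeyerWilliams}. Our proofs do not use these results, nor Theorem~\ref{thm:lishao}.

\subsection{Main results}
The first theorem settles Ferroni's lower bound for positroids and determines the case of equality.

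\begin{theorem}\label{thm:main}
Let $M$ be a connected positroid of rank $k$ on $[n]$. Then
\[
\Ehr(M,t)\succeq\Ehr(T_{k,n},t).
\]
If $M$ is not isomorphic to $T_{k,n}$, then the coefficient of $t^j$ is strictly larger on the left for every $1\le j\le n-1$.
\end{theorem}

Since $T_{k,n}$ is a positroid, the bound is best possible in each degree. The theorem applies in particular to connected lattice path matroids, Schubert matroids, and series-parallel matroids.

Comparing nested polytopes reduces the problem to plabic trees. As in Example~\ref{ex:small}, inclusions alone do not suffice, and the remaining step is our second theorem.

\begin{theorem}\label{thm:tree}
Let $H$ be a plabic tree of type $(k,l)$. Either $E_H=S_{k,l}$, or $E_H-S_{k,l}$ is a combination of $t,t^2,\dots,t^{n-1}$ with strictly positive coefficients.
\end{theorem}

\subsection*{Organization}
Section~\ref{sec:faces} uses cyclic words on faces to compare nested positroid polytopes. Section~\ref{sec:operators} lets the kernel~\eqref{eq:kernel} act on polynomials and derives two positivity rules. Section~\ref{sec:trees} applies these rules to prove Theorem~\ref{thm:tree}, and then deduces Theorem~\ref{thm:main}.

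\section{Cyclic words on faces}\label{sec:faces}

This section proves the following comparison.

\begin{proposition}\label{prop:nested}
Let $M'$ and $M$ be positroids of rank $k$ on $[n]$ with $P_{M'}\subseteq P_M$. Then $\Ehr(M,t)\succeq\Ehr(M',t)$. If $M$ is connected and $M'\ne M$, the inequality is strict in degrees $1,\dots,n-1$.
\end{proposition}

A \emph{noncrossing tree} is a directed tree $R$ on a cyclically ordered set such that deleting any edge leaves two cyclic intervals, called the \emph{sides} of that edge. For an edge $e=(i\to j)$, put $u_e=\mathbf e_j-\mathbf e_i$. Let $x$ be a real vector indexed by the vertices, and put $q_i=e^{x_i}$.

\begin{definition}\label{def:words}
Let $S$ be a set of edges of $R$. Each connected component of the forest $S$ cuts the circle into arcs, one for each of its vertices; an isolated vertex has a single arc going all the way around. Write a letter $\zeta>0$ on every arc, so that each component carries a cyclic word. If $\zeta_i',\zeta_i''$ are the letters on the arcs ending and starting at $i$, the \emph{weight} of these words is
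\[
d\mu_S=\prod_i K_{\zeta_i',\zeta_i''}(q_i)\prod_{\text{arcs}}d\zeta .
\]
For an edge $e=(i\to j)$ outside $S$, let $\zeta_e^+$ be the letter on the arc of the component of $i$ that passes over $j$. Let $\zeta_e^-$ be the letter on the arc of the component of $j$ that passes over $i$. The words are \emph{admissible} if $\zeta_e^+>\zeta_e^-$ for every $e\notin S$. For an edge $f\notin S$, put
\[
\beta_{S,f}(x)=\int_{\text{admissible}}\log\frac{\zeta_f^+}{\zeta_f^-}\;d\mu_S .
\]
\end{definition}

The integral converges and is continuous in $x$, by dominated convergence. It is strictly positive because the admissible set is open and nonempty. Indeed, we may use one letter throughout each component, with these letters decreasing along the edges outside $S$.

\begin{lemma}\label{lem:treeid}
Let $f=(i\to j)$ be an edge of a noncrossing tree $R$, and let $x$ have distinct coordinates. Then
\begin{equation}\label{eq:treeid}
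(x_i-x_j)\prod_{e\in R}\frac1{1-e^{u_e\cdot x}}
=\sum_{S\not\ni f}\beta_{S,f}(x)\prod_{e\in S}\frac1{-u_e\cdot x}.
\end{equation}
\end{lemma}

\begin{proof}
We induct on the number of vertices. If $f$ is the only edge, write $\log(\zeta_f^+/\zeta_f^-)$ as the integral of $d\eta/\eta$ over $\zeta_f^-<\eta<\zeta_f^+$. By~\eqref{eq:log},
\[
\beta_{\varnothing,f}(x)=\int_0^\infty\frac{q_i}{q_i+\eta}\cdot\frac{\eta}{q_j+\eta}\,\frac{d\eta}{\eta}=\frac{x_i-x_j}{1-q_j/q_i}.
\]

Otherwise, root $R$ at the edge $f$, and let $r$ be the parent of a deepest vertex. The children of $r$ are leaves. Together with $r$ they form a side of an edge, hence a cyclic interval. So some child $y$ is next to $r$ on the circle. Let $e$ be the edge between $r$ and $y$. The tree $R'=R-y$ is noncrossing and contains $f$.

Fix a set $S'$ of edges of $R'$ with $f\notin S'$, and fix words for $S'$. Let $\zeta$ be the letter on the arc of the component of $r$ that passes over the position of $y$. One end of this arc is $r$. In $R$, each of the sets $S'$ and $S'\cup\{e\}$ needs one further letter $\eta$.

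For $S'$, the vertex $y$ is isolated and has the letter $\eta$. The weight gains the factor $q_y(q_y+\eta)^{-2}\,d\eta$. The only new condition is $\eta<\zeta$ if $e=(r\to y)$, and $\eta>\zeta$ if $e=(y\to r)$.

For $S'\cup\{e\}$, the arc with letter $\zeta$ stops at $y$, and $\eta$ lies on the arc between $r$ and $y$. This new arc passes over no vertex, so $\eta$ is unconstrained. The weight gains the factor
\[
\frac{q_r+\zeta}{q_y+\zeta}\cdot\frac{q_y\,d\eta}{(q_r+\eta)(q_y+\eta)}.
\]

In both cases the letters $\zeta^\pm_{e'}$ are unchanged for all $e'\neq e$. Integrate out $\eta$, using~\eqref{eq:log}, and include the factor $1/(-u_e\cdot x)$ in the second case. The two terms of~\eqref{eq:treeid} add up to the integrand for $S'$ in $R'$ multiplied by
\begin{align*}
\frac{\zeta}{q_y+\zeta}+\frac{q_y(q_r+\zeta)}{(q_y+\zeta)(q_r-q_y)}&=\frac1{1-q_y/q_r}&&\text{if }e=(r\to y),\\
\frac{q_y}{q_y+\zeta}+\frac{q_y(q_r+\zeta)}{(q_y+\zeta)(q_y-q_r)}&=\frac1{1-q_r/q_y}&&\text{if }e=(y\to r).
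\end{align*}
This factor is $1/(1-e^{u_e\cdot x})$ and does not depend on $\zeta$. The lemma now follows from the identity for $R'$.
\end{proof}

Two intervals $I,J\in\I$ \emph{cross} if $I\cap J$, $I\setminus J$, $J\setminus I$ and $[n]\setminus(I\cup J)$ are all nonempty. In that case $I\cap J$ and $I\cup J$ belong to $\I$. Let $r',r\in\Z^\I$ record the ranks in $M'$ and $M$, so that $r'\le r$. Let $\U$ be the open convex set of all $c>r'$ such that
\begin{equation}\label{eq:strict}
c_I+c_J>c_{I\cap J}+c_{I\cup J}\qquad\text{whenever $I$ and $J$ cross.}
\end{equation}
For $c$ outside a finite union of rational hyperplanes, called \emph{walls}, no point with $p_{[n]}=k$ satisfies $n$ of the equations $p_I=c_I$. A \emph{chamber} is a component of the complement of the walls in $\U$.

\begin{lemma}\label{lem:vertices}
Let $c$ lie in a chamber. Then $P(c)$ is a simple polytope of dimension $n-1$. Each vertex $v_R(c)$ is indexed by a noncrossing tree $R$ on $[n]$ with the following properties.
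\begin{enumerate}
\item The intervals $I$ with $p_I=c_I$ at the vertex are the sides $I_e$ containing the tails of the edges $e\in R$.
\item The edge directions $u_e$ at the vertex form a basis of the lattice $\{p\in\Z^n:p_{[n]}=0\}$, and $\partial v_R/\partial c_{I_e}=-u_e$.
\end{enumerate}
The set of trees that occur depends only on the chamber.
\end{lemma}

\begin{proof}
The set $P(c)$ is bounded and contains $P_{M'}$. At a vertex exactly $n-1$ intervals are tight, and their indicator vectors are independent modulo $(1,\dots,1)$. No two of them cross, by~\eqref{eq:strict} and the identity $p_I+p_J=p_{I\cap J}+p_{I\cup J}$.

Replace each tight interval containing $n$ by its complement. We get $n-1$ linearly independent subsets of $[n-1]$, any two of which are nested or disjoint. By independence, each subset has an element lying in no smaller subset of the family. By counting, each has exactly one such element, and these elements exhaust $[n-1]$. Join the element of each subset to the element of the smallest subset properly containing it, or to $n$ if there is none. This gives a tree whose edges have the required sides, and we orient it as in (1).

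The sum of $u_e$ over $I_f$ is $-1$ if $e=f$ and $0$ otherwise, which gives (2). As $c$ moves in a chamber, the point $v_R(c)$ never meets a further hyperplane $p_J=c_J$. Hence the set of vertices does not change.
\end{proof}

We use Brion's formulas~\cite{Brion,Barvinok} in the following form, for generic $x$. Suppose that a complete unimodular fan refines the normal fan of a lattice polytope $P$. For a maximal cone $\sigma$, let $v_\sigma$ be the corresponding vertex, and let $u$ run over the primitive generators of the polar cone of $\sigma$. Then
\begin{equation}\label{eq:brion}
\sum_{p\in P\cap\Z^n}e^{p\cdot x}=\sum_\sigma e^{v_\sigma\cdot x}\prod_u\frac1{1-e^{u\cdot x}}.
\end{equation}
If $F$ is a simple polytope whose primitive edge directions $u$ form a lattice basis at each vertex $v$, then
\begin{equation}\label{eq:brionint}
\int_Fe^{p\cdot x}\,dp=\sum_v e^{v\cdot x}\prod_u\frac1{-u\cdot x}.
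\end{equation}
All integrals and volumes are taken relative to the lattice parallel to $F$.

Fix $x$ with distinct coordinates. For a chamber $\A$, let $Z_\A(c,t)$ be the constant term at $s=0$ of the Laurent series
\begin{equation}\label{eq:Z}
\sum_R e^{st\,v_R(c)\cdot x}\prod_{e\in R}\frac1{1-e^{s\,u_e\cdot x}},
\end{equation}
where $R$ runs over the trees of $\A$. This is a polynomial in $c$ and $t$.

If $c$ is in the closure of $\A$, then $v_R(c)$ still lies in $P(c)$ and makes the same inequalities tight. So the normal fan attached to $\A$ refines that of $P(c)$. By~\eqref{eq:brion},
\begin{equation}\label{eq:count}
Z_\A(c,t)=|tP(c)\cap\Z^n|\qquad\text{if }c\in\overline\A,\ t\in\Z_{>0},\ tc\in\Z^\I .
\end{equation}

\begin{lemma}\label{lem:derivative}
Let $c\in\A$ and $I\in\I$, and put $D_I=P(c)\cap\{p_I=c_I\}$. Then
\[
\frac{\partial Z_\A}{\partial c_I}(c,t)=\sum_{F}\beta_{F,I}\,\vol(F)\,t^{\dim F+1},
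\]
where $F$ runs over the nonempty faces of $D_I$. The numbers $\beta_{F,I}$ belong to a finite set of positive reals that depends only on $n$.
\end{lemma}

\begin{proof}
A face $F$ of $D_I$ and a vertex $v_R$ of $F$ determine the edge $f\in R$ with $I_f=I$ and the set $S\not\ni f$ of edges whose directions are parallel to $F$. We claim that $\beta_{S,f}$ depends only on $F$ and $I$.

The components of $S$ are determined by the linear space $L$ parallel to $F$. The edges $e\notin S$ correspond to the facets $D_J\supseteq F$. The class of $u_e$ modulo $L$ is characterized by having sum $-1$ on $J$ and sum $0$ on the intervals of the other facets containing $F$. Thus $F$ and $J$ determine the components $C\subseteq J$ and $C'\subseteq[n]\setminus J$ that $e$ joins. The letter $\zeta_e^+$ lies on the arc of $C$ covering $[n]\setminus J$, and $\zeta_e^-$ lies on the arc of $C'$ covering $J$. This proves the claim, and we write $\beta_{F,I}(x)=\beta_{S,f}(x)$.

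Differentiating~\eqref{eq:Z} in $c_I$ removes the vertices outside $D_I$. It multiplies each remaining term by $st(x_i-x_j)$, where $f=(i\to j)$. Apply Lemma~\ref{lem:treeid} at $sx$, collect the terms belonging to each face, and use~\eqref{eq:brionint}. For $t>0$ the result is
\[
t\sum_F\beta_{F,I}(sx)\int_{tF}e^{s\,p\cdot x}\,dp .
\]
Letting $s\to0$ gives the formula with $\beta_{F,I}=\beta_{F,I}(0)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nested}]
The vector $d_I=|I|(n-|I|)$ is positive and satisfies~\eqref{eq:strict}, the difference of the two sides being $2|I\setminus J|\,|J\setminus I|$. Perturb it to a positive rational vector $d$ that satisfies~\eqref{eq:strict} and is parallel to no wall. For small rational $\varepsilon>0$, consider the segment from $r'+\varepsilon d$ to $r+\varepsilon d$. It lies in $\U$ because rank functions are submodular, and all coordinates weakly increase along it.

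The endpoints lie in chambers that do not depend on $\varepsilon$. The segment meets the walls in finitely many rational points. At each of them the polynomials in $t$ from the two adjacent chambers agree, by~\eqref{eq:count}. Hence the coefficient $W_j$ of $t^j$ in $Z_\A(c,t)$ is a continuous, piecewise polynomial function on the segment.

Let $V_j$ be the total volume of the $j$-dimensional faces of $D_I$. A face of positive dimension is a union of pyramids over its facets, and their lattice heights are bounded in terms of $n$. So $V_j\le CV_{j-1}$ for a constant $C=C(n)$. Lemma~\ref{lem:derivative} therefore gives $\gamma=\gamma(n)>0$ such that, along the segment,
\[
\frac{\partial W_j}{\partial c_I}\ \ge\ \gamma\,\frac{\partial W_{n-1}}{\partial c_I}\ \ge\ 0\qquad(1\le j\le n-1).
\]
Integrate along the segment and let $\varepsilon\to0$. By~\eqref{eq:count} and Theorem~\ref{thm:alcoved},
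\[
[t^j]\bigl(\Ehr(M,t)-\Ehr(M',t)\bigr)\ge\gamma\bigl(\vol_{n-1}P_M-\vol_{n-1}P_{M'}\bigr).
\]
The right side is nonnegative, and it is positive if $M$ is connected and $M'\ne M$. Both constant terms equal $1$.
\end{proof}

\section{Transfer operator identities}\label{sec:operators}

We now let the kernel act on $\R[a,b]$. Write $t=a+b$, and for $f\in\R[a,b]$ put
\[
f_t(a)=f(a,t-a),\qquad \bar f(a,b)=f(b,a),\qquad \langle f\rangle(t)=\sum_{a=0}^tf_t(a).
\]
The \emph{convolution} $f*g$ is the polynomial determined by $(f*g)_t(a)=\sum_{i=0}^af_t(i)\,g_t(a-i)$ for $a\in\N$.

In this section $q$ is the shift operator $(qf)(a,b)=f(a+1,b-1)$. Thus $q=e^D$ with $D=\partial_a-\partial_b$. Since $D$ is locally nilpotent, for $\zeta,\eta>0$ we may define
\[
U_\zeta=\frac{q}{q+\zeta},\qquad K_{\zeta,\eta}=\frac{q}{(q+\zeta)(q+\eta)},\qquad K_\zeta=K_{\zeta,\zeta}.
\]
These operators commute with multiplication by $t$. They satisfy
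\begin{equation}\label{eq:averages}
U_\zeta=\int_\zeta^\infty K_\theta\,d\theta,\qquad
1-U_\zeta=\int_0^\zeta K_\theta\,d\theta,\qquad
K_{\zeta,\eta}=\frac1{\eta-\zeta}\int_\zeta^\eta K_\theta\,d\theta\quad(\eta\ne\zeta).
\end{equation}

\begin{definition}
Let $\C$ be the set of $f\in\R[a,b]$ such that $K_\zeta f\succeq0$ for every $\zeta>0$.
\end{definition}

By~\eqref{eq:averages}, if $f\in\C$ then $U_\zeta f$, $(1-U_\zeta)f$, $K_{\zeta,\eta}f$ and $f$ itself all have nonnegative coefficients.

\begin{proposition}\label{prop:cone}
We have $1\in\C$. If $f,g\in\C$, then $\bar f\in\C$ and $f*g\in\C$.
\end{proposition}

\begin{lemma}\label{lem:identities}
For all $f,g\in\R[a,b]$ and $\zeta>0$,
\begin{multline}\label{eq:conv}
\bigl(K_\zeta(f*g)\bigr)_t(a)=\int_0^\infty\!\!\int_0^a(K_{\zeta,\eta}f)_t(s)\,(K_{\zeta,\eta}g)_t(a-s)\,ds\,d\eta\\
+(K_\zeta f)_t(a)\,\bigl((1-U_\zeta)g\bigr)_t(0)+(K_\zeta g)_t(a)\,\bigl((1-U_\zeta)f\bigr)_t(0).
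\end{multline}
For every $t\in\N$, we also have
\begin{equation}\label{eq:sum}
\sum_{a=1}^tf_t(a)\,g_t(a)=\int_0^\infty\!\!\int_0^t(U_\zeta f)_t(a)\,(U_{1/\zeta}\,g)_t(a)\,da\,\frac{d\zeta}\zeta .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$. Both identities are bilinear in $f_t$ and $g_t$, and $a^i$ is the $i$-th derivative of $e^{ax}$ at $x=0$. So it suffices to check them for $f_t=e^{ax_1}$ and $g_t=e^{ax_2}$, as identities of analytic functions near $x_1=x_2=0$. The shift acts on these functions by $q_1=e^{x_1}$ and $q_2=e^{x_2}$.

The convolution is $(q_1^{a+1}-q_2^{a+1})/(q_1-q_2)$. By~\eqref{eq:log}, the double integral in~\eqref{eq:conv} is
\[
\frac{q_1^a-q_2^a}{q_1-q_2}\cdot\frac{q_1q_2}{(q_1+\zeta)(q_2+\zeta)}.
\]
The coefficients of $q_1^a$ on the two sides of~\eqref{eq:conv} agree because
\[
\frac{q_1^2}{(q_1-q_2)(q_1+\zeta)^2}
=\frac{q_1q_2}{(q_1-q_2)(q_1+\zeta)(q_2+\zeta)}+\frac{q_1\zeta}{(q_1+\zeta)^2(q_2+\zeta)}.
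\]
The coefficients of $q_2^a$ agree by symmetry.

For~\eqref{eq:sum}, put $x=x_1+x_2$. The left side is $\frac{x}{1-e^{-x}}\int_0^te^{ax}\,da$. The right side is the same, since~\eqref{eq:log} gives
\[
\int_0^\infty\frac{q_1}{q_1+\zeta}\cdot\frac{q_2}{q_2+1/\zeta}\,\frac{d\zeta}{\zeta}
=\int_0^\infty\frac{q_1\,d\zeta}{(q_1+\zeta)(q_2^{-1}+\zeta)}=\frac{x}{1-e^{-x}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cone}]
We have $K_\zeta1=(1+\zeta)^{-2}$. Exchanging $a$ and $b$ replaces $q$ by $q^{-1}$, and hence $K_\zeta$ by $\zeta^{-2}K_{1/\zeta}$. This proves the first two assertions.

For the third, substitute $s=\sigma a$ with $0\le\sigma\le1$ in~\eqref{eq:conv}. For any polynomial $h\succeq0$, both $h_t(\sigma a)=h(\sigma a,(1-\sigma)a+b)$ and $h_t(0)=h(0,a+b)$ have nonnegative coefficients in $a$ and $b$. So every term on the right of~\eqref{eq:conv} has nonnegative coefficients.
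\end{proof}

In particular, $w_m(a)=1*\dots*1$, with $m$ factors, belongs to $\C$. Hence
\begin{equation}\label{eq:Spos}
S_{k,l}(t)=(w_k*\bar w_l)(t,0)\succeq0 .
\end{equation}
For $j\ge0$, let $h_j(a)=\binom{a+j-1}{j}$. This polynomial has nonnegative coefficients, and for $j\ge1$ it satisfies
\begin{equation}\label{eq:h}
h_j(a)=\frac aj\,w_j(a),\qquad h_j(a+1)-h_j(a)=w_j(a).
\end{equation}

\begin{proposition}\label{prop:rules}
Let $f,g\in\C$.
\begin{enumerate}
\item We have $\langle afg\rangle\succeq0$ and $\langle bfg\rangle\succeq0$. If $f$ has a term of degree $i$ and $g$ has a term of degree $i'$, then $t^{i+i'+1}$ and $t^{i+i'+2}$ have positive coefficients in both sums.
\item For every $j\ge1$, we have $\langle(b+1)\,h_j(a)\,g\rangle\succeq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The polynomials $af$ and $(b+1)h_j(a)$ vanish at $a=0$, so we may use~\eqref{eq:sum}. We know that $U_{1/\zeta}\,g\succeq0$, and that $\int_0^ta^i(t-a)^{i'}da$ is a positive multiple of $t^{i+i'+1}$. It remains to apply $U_\zeta$ to the other factor. The derivative of $U_\zeta$ as a function of $D$ is $\zeta K_\zeta=U_\zeta-U_\zeta^2$. Since $Da=1$ and $Db=-1$, we get
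\[
U_\zeta(af)=a\,U_\zeta f+\zeta K_\zeta f,\qquad
U_\zeta\bigl((b+1)h_j\bigr)=b\,U_\zeta h_j+U_\zeta^2h_j .
\]
\begin{enumerate}
\item The first expression has nonnegative coefficients. Each coefficient of $K_\zeta f$ is a nonnegative rational function of $\zeta$ whose integral over $(0,\infty)$ is the corresponding coefficient of $f$. So every monomial of $f$ occurs in $K_\zeta f$ for all but finitely many $\zeta$, and in $U_\zeta f$ for all $\zeta$. The same holds for $g$, and the strict positivity follows. For $\langle bfg\rangle$, apply this to $\bar f$ and $\bar g$.
\item Put $\nabla=1-q^{-1}$. Then $U_\zeta=\sum_{i\ge0}\zeta^i(1+\zeta)^{-i-1}\nabla^i$, while $\nabla h_j=h_{j-1}$ for $j\geq1$ and $\nabla h_0=0$. Hence $U_\zeta h_j$ and $U_\zeta^2h_j$ are nonnegative combinations of $h_0,\dots,h_j$.\qedhere
\end{enumerate}
\end{proof}

\section{Plabic trees}\label{sec:trees}

Call an assignment counted by $E_H(t)$ a \emph{filling}. Let $v$ be an interior vertex, and choose a nonempty set of edges at $v$. Count the ways to fill these edges and the branches beyond them so that the chosen edges have total $a$, where $0\le a\le t$. \emph{This number is $f_t(a)$ for some $f\in\C$.}

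Indeed, for one edge ending at a leaf we have $f=1$. For several edges, $f$ is the convolution of the polynomials of the individual edges. For one edge ending at an interior vertex $v'$, we have $f=\bar g$, where $g$ belongs to the remaining edges at $v'$. The assertion follows by induction from Proposition~\ref{prop:cone}.

For $m,m'\ge1$, let $f_{m,m'}=\overline{\bar w_m*\bar w_{m'}}\in\C$. For integers $0\le a\le t$,
\begin{equation}\label{eq:fmm}
f_{m,m'}(a,t-a)=\sum_{\substack{a_1+a_2=t+a\\ a\le a_1\le t}}w_m(a_1)\,w_{m'}(a_2).
\end{equation}
The next inequality drives the induction.

\begin{lemma}\label{lem:step}
Let $g\in\C$, and suppose that $m'=1$ or $m\le m'$. Then
\[
\langle f_{m+1,m'}\,g\rangle\succeq\Bigl(1+\frac{t}{m+m'}\Bigr)\langle f_{m,m'}\,g\rangle .
\]
\end{lemma}

\begin{proof}
Put $\delta=(m+m')(f_{m+1,m'}-f_{m,m'})-t\,f_{m,m'}$. We must show that $\langle\delta g\rangle\succeq0$.

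We have $w_{m+1}(a_1)=(1+a_1/m)\,w_m(a_1)$, and $a_1-t=a-a_2$ in~\eqref{eq:fmm}. Therefore
\[
\delta=a\,f_{m,m'}+\sum_{\substack{a_1+a_2=t+a\\ a\le a_1\le t}}\frac{m'a_1-ma_2}{m}\,w_m(a_1)\,w_{m'}(a_2).
\]
By~\eqref{eq:h}, the summand equals $m'\bigl(h_m(a_1)\,h_{m'}(a_2+1)-h_m(a_1+1)\,h_{m'}(a_2)\bigr)$. The sum telescopes, and
\begin{equation}\label{eq:delta}
\delta=a\,f_{m,m'}+m'\bigl(h_m(a)\,h_{m'}(t+1)-h_m(t+1)\,h_{m'}(a)\bigr).
\end{equation}

If $m'=1$, then $f_{m,1}=h_m(t+1)-h_m(a)$ and $h_1(a)=a$. So~\eqref{eq:delta} becomes $\delta=(b+1)\,h_m(a)$, and Proposition~\ref{prop:rules}(2) applies.

Now let $m\le m'$. From $h_{j+1}(a)=h_j(a)\,(a+j)/(j+1)$ we obtain
\[
\frac{h_j(a)}{h_j(t+1)}-\frac{h_{j+1}(a)}{h_{j+1}(t+1)}=\frac{(b+1)\,h_j(a)}{(j+1)\,h_{j+1}(t+1)}.
\]
Sum this over $m\le j<m'$ and multiply by $h_m(t+1)\,h_{m'}(t+1)$. Since $h_i(t+1)=\prod_{j=1}^i(1+t/j)$, equation~\eqref{eq:delta} becomes
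\[
\delta=a\,f_{m,m'}+m'\,h_m(t+1)\sum_{j=m}^{m'-1}\frac{(b+1)\,h_j(a)}{j+1}\prod_{i=j+2}^{m'}\Bigl(1+\frac ti\Bigr).
\]
The factors depending only on $t$ have nonnegative coefficients and can be taken outside $\langle\,\cdot\,\rangle$. The two parts of Proposition~\ref{prop:rules} give $\langle\delta g\rangle\succeq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We induct on $n$. If $H$ has a single interior vertex, then $k=1$ or $l=1$, and $E_H=\binom{t+n-1}{n-1}=S_{k,l}$.

Suppose that $H$ has several interior vertices, one of which has degree two. If that vertex is adjacent to a leaf, delete the leaf and let the vertex take its place. Otherwise delete the vertex and merge its two neighbors, which have the same color. Neither move changes the type or $E_H$. So we may assume that all interior degrees are at least three. If there are exactly two interior vertices, their degrees are $k+1$ and $l+1$, and $E_H=S_{k,l}$ by~\eqref{eq:S}.

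Assume now that there are at least three interior vertices. Take a longest path $v_1v_2v_3\cdots$ of interior vertices. Exchanging the colors exchanges $k$ and $l$, so we may assume that $v_1$ and $v_3$ are black. Apart from $v_2$, the neighbors of $v_1$ are $m+1$ leaves, with $m\ge1$.

Choose a neighbor $v'$ of $v_2$ other than $v_1$ and $v_3$. If $v'$ is a leaf, put $m'=1$. Otherwise $v'$ is black and, since the path is longest, its other neighbors are $m'\ge2$ leaves. In that case, exchange $v_1$ and $v'$ if necessary so that $m+1\le m'$. The vertices $v_1$, $v'$, $v_3$ contribute $m$, $m'-1$, and at least $1$ to $k-1$. Hence
\begin{equation}\label{eq:short}
m+m'\le k-1 .
\end{equation}

Let $H'$ be obtained by deleting one leaf at $v_1$. It is a plabic tree of type $(k-1,l)$. Let $g\in\C$ be the polynomial of the edges at $v_2$ other than $v_2v_1$ and $v_2v'$. If these edges have total $a$, then $v_2v_1$ and $v_2v'$ carry values $t-a_1$ and $t-a_2$ with $a_1+a_2=t+a$. By~\eqref{eq:fmm},
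\[
E_H=\langle f_{m+1,m'}\,g\rangle,\qquad E_{H'}=\langle f_{m,m'}\,g\rangle .
\]
Lemma~\ref{lem:step}, the induction hypothesis, \eqref{eq:Spos} and~\eqref{eq:short} give
\[
E_H\succeq\Bigl(1+\frac t{m+m'}\Bigr)E_{H'}\succeq\Bigl(1+\frac t{k-1}\Bigr)S_{k-1,l}.
\]
Finally, $w_k(a)=\bigl(1+\frac a{k-1}\bigr)w_{k-1}(a)$, so
\[
\Bigl(1+\frac t{k-1}\Bigr)S_{k-1,l}=S_{k,l}+\frac1{k-1}\bigl\langle b\,w_{k-1}(a)\,w_l(a)\bigr\rangle .
\]
The polynomials $w_{k-1}$ and $w_l$ have terms in all degrees up to $k-2$ and $l-1$, respectively. By Proposition~\ref{prop:rules}(1), the last term has positive coefficients in degrees $1,\dots,k+l-1$. The polynomials $E_H$ and $S_{k,l}$ both have constant term $1$. They have degree at most $n-1$, since a filling is determined by $t$ and its values on $n-1$ of the leaves. This completes the induction.
\end{proof}

\begin{example}
The matroid in Example~\ref{ex:small} comes from a path of three trivalent vertices colored black, white, black. Here $m=m'=1$ and $g=b+1$, so $\delta=a(b+1)$. The proof of Lemma~\ref{lem:step} gives
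\[
E_H-\Bigl(1+\frac t2\Bigr)S_{2,2}=\frac12\bigl\langle a(b+1)^2\bigr\rangle=\frac{2t+5t^2+4t^3+t^4}{24}.
\]
\end{example}

\begin{lemma}\label{lem:contains}
Let $M$ be a connected positroid of rank $k$ on $[n]$. There are a positroid $M'$ with $P_{M'}\subseteq P_M$ and a plabic tree $H$ of type $(k,l)$ such that $\Ehr(M',t)=E_H(t)$.
\end{lemma}

\begin{proof}
Let $G$ be a plabic graph for $M$. Let $Q(G)$ be the polytope of nonnegative real edge weights $y$ with sum $1$ at each interior vertex. Since $G$ is bipartite, the vertices of $Q(G)$ are the matchings. Let $y_i$ be the weight at the boundary vertex $i$. Put $p_i=y_i$ if the neighbor of $i$ is white, and $p_i=1-y_i$ if it is black. By Theorem~\ref{thm:plabic}, this affine map sends $Q(G)$ onto $P_M$.

Choose a generic point $p$ in the relative interior of $P_M$, and a vertex $y$ of the fiber over $p$. The support of $y$ contains every boundary edge, because $0<p_i<1$. It has no cycle, since alternately raising and lowering $y$ along a cycle would move $y$ both ways within the fiber. The weights supported on this forest form a face of $Q(G)$. The image of that face contains the generic point $p$, so it has dimension $n-1$.

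On each component of the forest, subtract the equations at the black vertices from those at the white vertices. This fixes the sum of the $p_i$ over the boundary vertices of the component. As the image has dimension $n-1$, one component $H$ contains all the boundary vertices. An interior leaf of $H$ would force its edge to have weight $1$. Its neighbor would then be a boundary vertex with $p_i\in\{0,1\}$, or an interior vertex with no other edge in $H$, and both are impossible. Thus $H$ is a plabic tree.

Let $M'$ be its positroid. Then $P_{M'}$ is the image of the face above, so $P_{M'}\subseteq P_M$. On a tree, every edge weight is an integer combination of the boundary weights and the common vertex sum. Hence the fillings of $H$ correspond bijectively to the lattice points of $tP_{M'}$.

It remains to find the type. Let $W$ and $B$ count the white and black vertices of $H$, and let $n_b$ count the leaves with a black neighbor. The subtraction above gives $k=W-B+n_b$. The black degrees add up to $W+B-1+n_b$, so $1+\sum_{v\text{ black}}(\deg v-2)=k$.
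\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $M'$ and $H$ as in Lemma~\ref{lem:contains}. Proposition~\ref{prop:nested} and Theorem~\ref{thm:tree} give
\[
\Ehr(M,t)\succeq\Ehr(M',t)=E_H(t)\succeq S_{k,l}(t).
\]
Each of these two inequalities is either an equality or strict in all degrees $1,\dots,n-1$. If both are equalities, then $M$ has $S_{k,l}(1)=kl+1$ bases. By the theorem of Dinolt and Murty, $M$ is then isomorphic to $T_{k,n}$.
\end{proof}

\begin{remark}
Every positroid polytope of rank $k$ lies in the hypersimplex. So Proposition~\ref{prop:nested} also gives the upper bound in~\cite[Conjecture~1.5]{FerroniMin} for positroids, and the whole conjecture holds for this class.
\end{remark}

\end{document}
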